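\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amsfonts,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\cO}{{\mathcal O}}
\newcommand{\F}{{\mathcal F}}
\newcommand{\U}{{\mathcal U}}
\newcommand{\cC}{{\mathcal C}}
\newcommand{\cc}{{\mathbb C}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\Ad}{\operatorname{Ad}}
\newcommand{\id}{\operatorname{id}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Hom}{\operatorname{Hom}}

\begin{document}

\title{On Subfactors Arising from Localized Endomorphisms of the Cuntz Algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
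The problem of deciding which subfactors of the hyperfinite II$_1$ factor $R$ come from
localized endomorphisms of the Cuntz algebras is considered. It is shown that a finite depth
subfactor comes from a localized endomorphism whose conditional expectation restricts to the
core UHF-subalgebra if and only if its index is an integer. Without any assumption on the
depth, every subfactor of integer index built from a symmetric commuting square of
finite-dimensional algebras is shown to come, after tensoring with $R$, from a localized
endomorphism. In both cases the endomorphism can be given by a unitary in $M_n\otimes M_n$.
\end{abstract}

\vfill\noindent {\bf MSC 2020}: 46L37, 46L40, 46L05

\newpage

\section{Introduction}

Unital endomorphisms of the Cuntz algebra $\cO_n$ are parametrized by its unitaries,
\cite{Cun2}. An endomorphism $\lambda_u$ is called localized if $u$ lies in one of the matrix
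algebras which make up the core UHF-subalgebra $\F_n$. Such an endomorphism extends to the
weak closure $R$ of $\F_n$, and the subfactor $\lambda_u(R)\subseteq R$ has finite index,
\cite{J,L}. Thus a single unitary matrix, on which no equation is imposed, determines a
subfactor.

The computation of the index and other invariants from $u$ has been the subject of a number
of works (see for example \cite{A,CF,CL,CP,J}). The present paper deals with the opposite
problem: which subfactors can be obtained in this way? The classical examples rely on special
algebraic data. Biunitary matrices give the vertex models, and multiplicative unitaries give
the irreducible subfactors of depth two, \cite{Cun3,L}. Further examples come from solutions
of the Yang--Baxter equation, \cite{CF,CL}, and from Izumi's work on sectors, \cite{I1}. For
general subfactors of finite depth, Izumi found models in the larger class of Cuntz--Krieger
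algebras, \cite{I2}.

Related questions have recently been studied for symmetries of quantum spin chains. Evans and
Jones proved in \cite{EJ} that a unitary fusion category acts, in their sense, on a tensor
product chain exactly when all its objects have integer dimension. In the physics literature,
lattice models have been proposed for weakly integral fusion categories as well, with the
fusion rules holding up to cellular automata, \cite{WIS}. These are the closest results known
to us. They concern finitely many sectors, and do not apply to subfactors of infinite depth.

We prove two realization theorems. Theorem \ref{square} says that if $N\subseteq P$ is built
from a symmetric commuting square and $[P:N]$ is an integer, then
$R\otimes N\subseteq R\otimes P$ is isomorphic to $\lambda_u(R)\subseteq R$ for some unitary
$u\in M_n\otimes M_n$. Here the depth is arbitrary, and the standard invariant need not be
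amenable. Theorem \ref{depth} says that a finite depth subfactor of $R$ has integer index if
and only if it is isomorphic to $\lambda_u(R)\subseteq R$ for a localized $\lambda_u$ whose
conditional expectation maps $\F_n$ into $\lambda_u(\F_n)$. We point out that this condition on
the expectation is used in the proof that the index is an integer. We do not know whether a
localized endomorphism which fails it can have irrational Jones index on $R$.

In Section \ref{systems} we consider homomorphisms $B\to M_n\otimes B$, where $B$ is any
finite-dimensional $C^*$-algebra, together with an invariant subalgebra $A$. We show that $A$
can be shrunk to the scalars and $B$ enlarged to a full matrix algebra, with no effect on the
associated subfactor other than tensoring with $R$. In general these operations change the
AF-algebras involved, and only the weak closures survive. The mechanism is a form of the
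relation between synchronizing words and asymptotic completeness, which goes back to
\cite{KM,GKL}.

Section \ref{squares} applies this to commuting squares. In Section \ref{finite} we treat
finite depth subfactors, for which the AF-algebras can be kept under control as well. There we
use the regular object of a fusion category, an idea taken from \cite{HY} and \cite{EJ}.
Section \ref{examples} contains examples.

\section{Notation and preliminaries}

For $n\geq 2$, the Cuntz algebra $\cO_n$ is generated by isometries $S_1,\ldots,S_n$ with
$\sum_i S_iS_i^*=1$, \cite{Cun1}. We write $\varphi(x)=\sum_iS_ixS_i^*$ for the canonical
shift, $\F_n^1$ for the span of the matrix units $S_iS_j^*$, and
\[ \F_n^k=\F_n^1\vee\varphi(\F_n^1)\vee\cdots\vee\varphi^{k-1}(\F_n^1)\cong M_n^{\otimes k}. \]
The union of these algebras is denoted by $\F_n^\infty$ and its norm closure by $\F_n$. The
weak closure of $\F_n$ with respect to the trace is the hyperfinite II$_1$ factor $R$.
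Normalized traces are always denoted by $\tau$.

A unitary $u\in\cO_n$ defines an endomorphism by $\lambda_u(S_i)=uS_i$. We have
\begin{equation}\label{lambda}
\lambda_u(x)=uxu^* \quad (x\in\F_n^1), \qquad\quad
\lambda_u\circ\varphi=\Ad u\circ\varphi\circ\lambda_u .
\end{equation}
If $u\in\F_n^\infty$ then $\lambda_u$ is called {\em localized}. In this case $\lambda_u$
preserves $\F_n$ and its trace, and so extends to $R$. We denote by $E_u$ the trace-preserving
conditional expectation of $R$ onto $\lambda_u(R)$.

Two inclusions of II$_1$ factors are called {\em stably isomorphic} if they become isomorphic
after tensoring with $R$. Since all amplifications of $R$ are isomorphic to $R$, an inclusion
$N\subseteq P$ is stably isomorphic to $p(M_r\otimes N)p\subseteq p(M_r\otimes P)p$ for every
non-zero projection $p\in M_r\otimes N$.

All homomorphisms are $*$-homomorphisms. The {\em matrix} of a homomorphism between
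finite-dimensional $C^*$-algebras has as its $(i,j)$ entry the multiplicity of the $i$-th block
of the domain in the $j$-th block of the codomain. It determines the homomorphism up to
conjugation by a unitary of the codomain. A non-negative square matrix is {\em primitive} if one
of its powers has strictly positive entries. A unital AF-algebra whose Bratteli diagram repeats
one primitive matrix has a unique tracial state. The Perron--Frobenius eigenvalue of a
primitive integer matrix is simple. Hence, if this eigenvalue is an integer, the corresponding
eigenvector can be chosen with positive integer entries.

\section{Systems and localized endomorphisms}\label{systems}

\begin{definition}
Let $n\geq2$. An {\em $n$-system} is a finite-dimensional $C^*$-algebra $B$ together with a
unital homomorphism $\theta:B\to M_n\otimes B$ whose matrix is primitive. A {\em subsystem} is a
unital $C^*$-subalgebra $A\subseteq B$ such that $\theta(A)\subseteq M_n\otimes A$ and
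$(A,\theta|_A)$ is an $n$-system.
\end{definition}

The scalars $\cc$ always form a subsystem. We put $B_m=M_n^{\otimes m}\otimes B$, embed $B_m$
into $B_{m+1}$ by $\id\otimes\theta$, and write $B_\infty$ for the union. It has a unique
tracial state, and its weak closure is a II$_1$ factor $R(B)$. A subsystem $A$ gives a
subfactor $R(A)\subseteq R(B)$, which we call the subfactor of the pair $A\subseteq B$. We say
that the pair is {\em local} if the trace-preserving expectation onto $R(A)$ maps $B_\infty$
into $A_\infty$.

The identifications $B_{m+1}=M_n\otimes B_m$ are compatible with the embeddings. They define an
isomorphism $\Theta:B_\infty\to M_n\otimes B_\infty$ such that
\begin{equation}\label{Theta}
\Theta(B_{m+1})=M_n\otimes B_m, \qquad \Theta(A_{m+1})=M_n\otimes A_m \qquad (m\geq0),
\end{equation}
and $\Theta|_{B_0}=\theta$. It extends to an isomorphism of $R(B)$ onto $M_n\otimes R(B)$ which
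carries $R(A)$ onto $M_n\otimes R(A)$.

\begin{remark}\label{recognize}
Conversely, let $A_m\subseteq B_m$ be two increasing sequences of finite-dimensional
$C^*$-algebras with a common unit, and let
$\Theta:\bigcup B_m\to M_n\otimes\bigcup B_m$ be an isomorphism satisfying \eqref{Theta}.
Applying $\Theta$ repeatedly to the last tensor factor identifies $B_m$ with
$M_n^{\otimes m}\otimes B_0$, and turns the inclusion $B_m\subseteq B_{m+1}$ into
$\id\otimes\Theta|_{B_0}$. The same holds for the algebras $A_m$. So, if the matrices of
$\Theta|_{A_0}$ and $\Theta|_{B_0}$ are primitive, the two sequences are those of the pair
$A_0\subseteq B_0$.
\end{remark}

\begin{example}\label{fromu}
Let $u\in\U(\F_n^k)$. The map $\Theta(x)=[S_i^*u^*xuS_j]_{i,j}$ satisfies \eqref{Theta} with
$B_m=\F_n^{m+k-1}$ and $A_m=\lambda_u(\F_n^m)$, where $\F_n^0=\cc$. Thus
$\lambda_u(R)\subseteq R$ is the subfactor of a pair $\cc\subseteq\F_n^{k-1}$.
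\end{example}

Our aim is to reduce an arbitrary pair to one of this form. We begin with three elementary
operations.

\begin{lemma}\label{moves}
Let $A$ be a subsystem of an $n$-system $(B,\theta)$. The stable isomorphism class of
$R(A)\subseteq R(B)$ does not change when $\theta$ is replaced by
\begin{description}
\item[{\rm (a)}] its $m$-fold iterate $B\to M_n^{\otimes m}\otimes B$, where $m\geq1$;
\item[{\rm (b)}] the map $1\otimes\theta:B\to M_q\otimes M_n\otimes B$, where $q\geq2$;
\item[{\rm (c)}] the map $\Ad w\circ\theta$, where $w\in\U(M_n\otimes A)$.
\end{description}
Each of these operations takes local pairs to local pairs.
\end{lemma}
\begin{proof}
Operation (a) is the passage to a subsequence. Operation (b) tensors both $A_\infty$ and
$B_\infty$ with $\F_q^\infty$. For (c), put $\theta'=\Ad w\circ\theta$ and define unitaries
$w_m\in A_m$ by $w_0=1$ and $w_{m+1}=(1\otimes w)(\id\otimes\theta)(w_m)$. Then
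\[ (\id\otimes\theta')\circ\Ad w_m=\Ad w_{m+1}\circ(\id\otimes\theta). \]
Hence the maps $\Ad w_m$ define an isomorphism between the two versions of
$A_\infty\subseteq B_\infty$. It preserves the trace, since the trace is unique.
\end{proof}

The next lemma says that if one corner of $\theta$ already takes $B$ into the subsystem, then
the difference between $A$ and $B$ disappears in the weak closure.

\begin{lemma}\label{absorb}
Let $A$ be a subsystem of an $n$-system $(B,\theta)$. Suppose that $f\in M_n\otimes B$ is a
projection commuting with $\theta(B)$, that $\theta(B)f\subseteq M_n\otimes A$, and that the map
$b\mapsto\theta(b)f$ is injective. Then $R(A)=R(B)$.
\end{lemma}
\begin{proof}
Let $E$ be the trace-preserving expectation onto $R(A)$, and let $\delta$ be the norm of
$\id-E$ as an operator from $L^2(B,\tau)$ to $L^2(R(B),\tau)$. For $b\in B$ we have
\[ \|b\|_2^2=\|\theta(b)f\|_2^2+\|\theta(b)(1-f)\|_2^2 . \]
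Since $B$ is finite-dimensional and the first term vanishes only for $b=0$, there is $\kappa<1$
such that $\|\theta(b)(1-f)\|_2\leq\kappa\|b\|_2$ for all $b\in B$.

Now $\Theta\circ E=(\id\otimes E)\circ\Theta$, and $\id\otimes E$ fixes $\theta(b)f$. Thus
\[ \Theta(b-E(b))=\big(\id\otimes(\id-E)\big)\big(\theta(b)(1-f)\big). \]
The operator $\id\otimes(\id-E)$ has norm $\delta$ on the Hilbert space
$L^2(M_n)\otimes L^2(B)$. Therefore $\|b-E(b)\|_2\leq\delta\kappa\|b\|_2$ for all $b\in B$. This
gives $\delta\leq\delta\kappa$, so $\delta=0$ and $B_0\subseteq R(A)$. By \eqref{Theta} and
induction, $B_m\subseteq R(A)$ for all $m$.
\end{proof}

\begin{example}
Let $g_1,\ldots,g_n$ be maps of a finite set $\Omega$ into itself, and suppose that all the
constant maps occur among them. Put $B=C(\Omega)$ and
$\theta(b)=\sum_i e_{ii}\otimes(b\circ g_i)$. Lemma \ref{absorb} applies to $A=\cc$, with $f$ the
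sum of those $e_{ii}\otimes1$ for which $g_i$ is constant. In this commutative case the lemma
expresses the fact that an automaton which has read a synchronizing letter no longer remembers
its initial state.
\end{example}

We use Lemma \ref{absorb} twice, first for the smaller algebra and then for the larger one.

\begin{proposition}\label{shrink}
The subfactor of a pair $A\subseteq B$ is stably isomorphic to the subfactor of a pair
$\cc\subseteq B$. If $A\subseteq B$ is local and the matrices of $\theta|_A$ and $\theta$ have
rank one, then the new pair can be chosen local and with a matrix of rank one.
\end{proposition}
\begin{proof}
Let $A=\bigoplus_iM_{a_i}$ and let $G$ be the matrix of $\theta|_A$, so that
\begin{equation}\label{size}
\sum_ia_iG_{ij}=na_j .
\end{equation}
Operations (a) and (b) replace $G$ by $qG^m$. We may therefore assume that $G_{ij}\geq a_j$ for
all $i,j$. Then $\sum_ia_i\leq n$ by \eqref{size}, so there is a homomorphism $\iota:A\to M_n$,
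not necessarily unital, in which each block has multiplicity one. Put $f=\iota(1)\otimes1$.

The matrix of $x\mapsto\iota(x)\otimes1\in M_n\otimes A$ has $(i,j)$ entry $a_j$. The $j$-th
block of $(1-f)(M_n\otimes A)(1-f)$ has size $\sum_ia_i(G_{ij}-a_j)$, so there is a unital
homomorphism $\rho$ from $A$ into this corner with matrix $(G_{ij}-a_j)$. The sum of the two
homomorphisms has matrix $G$. Hence, after operation (c), we may assume that
\[ \theta(x)=\iota(x)\otimes1+\rho(x), \qquad x\in A. \]
Lemma \ref{absorb}, applied to $\cc\subseteq A$, now gives $R(\cc)=R(A)$. This proves the first
assertion.

If $G$ has rank one, then \eqref{size} shows that $G_{ij}=g_ia_j$ with positive rational numbers
$g_i$. By operation (b) we may assume that they are integers. Since $\sum_ia_ig_i=n$, there is a
unital homomorphism $\iota:A\to M_n$ with multiplicities $g_i$. After operation (c) we have
$\theta(x)=\iota(x)\otimes1$ for $x\in A$, and so $\cc_\infty=A_\infty$. Locality is thus
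preserved, and the matrix of $\theta$ has only been multiplied by a scalar.
\end{proof}

\begin{proposition}\label{enlarge}
The subfactor of a pair $\cc\subseteq B$ is stably isomorphic to the subfactor of a pair
$\cc\subseteq D$ in which $D$ is a full matrix algebra. If $\cc\subseteq B$ is local and the
matrix of $\theta$ has rank one, then $\cc\subseteq D$ can be chosen local.
\end{proposition}
\begin{proof}
Let $B=\bigoplus_iM_{b_i}$ and let $H$ be the matrix of $\theta$. As in \eqref{size}, the vector
$(b_i)$ is a positive left eigenvector of $H$ with eigenvalue $n$. Thus $n$ is the
Perron--Frobenius eigenvalue, and there is a vector $\mu=(\mu_i)$ of positive integers with
$H\mu=n\mu$. Put $d=\sum_ib_i\mu_i$, and regard $B$ as a unital subalgebra of $D=M_d$ with
multiplicity vector $\mu$. The composition
\[ B\stackrel{\theta}{\longrightarrow}M_n\otimes B\subseteq M_n\otimes D \]
has multiplicity vector $H\mu=n\mu$.

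Operations (a) and (b) do not affect $\mu$, so we may assume that $H_{i1}\geq\mu_i$ for all $i$.
Then the first block of $M_n\otimes B$ contains a projection $f$, commuting with $\theta(B)$,
such that $b\mapsto\theta(b)f$ has multiplicity vector $\mu$ in that block. This map is
injective, and it extends to an isomorphism
\[ \alpha:D\to f(M_n\otimes B)f . \]
Considered as a map into $M_n\otimes D$, the homomorphism $b\mapsto\theta(b)f$ has multiplicity
vector $\mu_1\mu$. Hence $b\mapsto\theta(b)(1-f)$ has multiplicity vector $(n-\mu_1)\mu$, and
extends to a unital homomorphism
\[ \beta:D\to(1-f)(M_n\otimes D)(1-f). \]
Then $\alpha+\beta$ makes $D$ an $n$-system which contains $(B,\theta)$ as a subsystem. The pair
$B\subseteq D$ and the projection $f$ satisfy the hypotheses of Lemma \ref{absorb}. Thus
$R(B)=R(D)$, while the subalgebra $R(\cc)$ is unchanged.

If $H$ has rank one then $H_{ij}=\mu_ih_j$, and by operation (b) we may assume that the $h_j$ are
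integers. In this case $\theta$ extends to a unital homomorphism $D\to M_n\otimes B$ with
multiplicities $h_j$. For this extension $D_\infty=B_\infty$, so locality is preserved.
\end{proof}

It remains to recognize the Cuntz algebra.

\begin{lemma}\label{cuntz}
Let $(D,\theta)$ be an $n$-system with $D=M_d$, where $d$ divides $n$. Then there are a unitary
$u\in\F_n^2$ and an isomorphism $D_\infty\cong\F_n^\infty$ which carries $\cc_\infty$ onto
$\lambda_u(\F_n^\infty)$.
\end{lemma}
\begin{proof}
Put $C=\Theta^{-1}(M_n\otimes1)$ and $\psi(x)=\Theta^{-1}(1\otimes x)$. Then $\psi$ is a unital
endomorphism of $D_\infty$ whose range commutes with $C$. Moreover
\begin{equation}\label{psi}
D_{m+1}=C\vee\psi(D_m),
\end{equation}
and $\cc_\infty$ is generated by the algebras $\psi^j(C)$, $j\geq0$.

Since $D_1\cong M_{nd}$ and $d$ divides $n$, there is an algebra $F\cong M_n$ with
$D_0\subseteq F\subseteq D_1$. Choose $u\in\U(D_1)$ such that $uFu^*=C$, and put
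$\phi=\Ad u^*\circ\psi$. The range of $\phi$ commutes with $F$, so the algebras $\phi^j(F)$
commute with each other. Conjugating \eqref{psi} by $u^*\in D_{m+1}$ gives
$D_{m+1}=F\vee\phi(D_m)$. By induction,
\[ D_m=F\vee\phi(F)\vee\cdots\vee\phi^{m-1}(F)\vee\phi^m(D_0). \]
Let $F^m$ be the algebra generated by the first $m$ terms. As $D_0\subseteq F$, we get
$F^m\subseteq D_m\subseteq F^{m+1}$. We may therefore identify $D_\infty$ with $\F_n^\infty$ so
that $F^m=\F_n^m$ and $\phi=\varphi$. Then $u\in D_1\subseteq\F_n^2$. By \eqref{lambda}, we have
$\lambda_u(F)=C$ and $\lambda_u\circ\varphi=\psi\circ\lambda_u$. Thus
$\lambda_u(\varphi^j(F))=\psi^j(C)$ for all $j$, and $\lambda_u(\F_n^\infty)=\cc_\infty$.
\end{proof}

\begin{theorem}\label{main}
An inclusion of II$_1$ factors is stably isomorphic to $\lambda_u(R)\subseteq R$ for some
localized endomorphism $\lambda_u$ if and only if it is stably isomorphic to the subfactor of a
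pair $A\subseteq B$. In that case one can take $u\in\U(\F_n^2)$ for a suitable $n$. If the pair
is local and both its matrices have rank one, then one can also arrange that
$E_u(\F_n^\infty)=\lambda_u(\F_n^\infty)$.
\end{theorem}
\begin{proof}
Necessity is Example \ref{fromu}. For the other assertions apply Propositions \ref{shrink} and
\ref{enlarge}, use operation (b) to make $n$ a multiple of $d$, and conclude by Lemma
\ref{cuntz}.
\end{proof}

\section{Commuting squares with integer index}\label{squares}

We recall the standard construction, referring to \cite[Chapter 5]{JS}. Let
\[ \begin{array}{ccc} P_0&\subseteq&P_1\\ \cup&&\cup\\ N_0&\subseteq&N_1\end{array} \]
be a commuting square of finite-dimensional $C^*$-algebras with respect to a faithful trace. We
assume that the square is symmetric, that is, $P_1$ is spanned by $N_1P_0$. We also assume that
the four inclusions have connected Bratteli diagrams and that $N_0\neq N_1$. The trace is then
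the Markov trace of each of the four inclusions.

Let $(P_m)$ be the Jones tower of $P_0\subseteq P_1$, with Jones projections $e_m\in P_{m+1}$.
The algebras $N_{m+1}=N_m\vee\{e_m\}$ form the Jones tower of $N_0\subseteq N_1$. The weak
closures of the two unions give a subfactor $N\subseteq P$, which is said to be {\em built from}
the square. Its index is $\|\Lambda\|^2$, where $\Lambda$ is the matrix of $N_0\subseteq P_0$.

\begin{theorem}\label{square}
Let $N\subseteq P$ be built from a symmetric commuting square as above, and suppose that $[P:N]$
is an integer. Then there are $n\geq2$ and $u\in\U(\F_n^2)$ such that
\[ (R\otimes N\subseteq R\otimes P)\;\cong\;(\lambda_u(R)\subseteq R). \]
In particular, $\lambda_u(R)\subseteq R$ has the same standard invariant as $N\subseteq P$.
\end{theorem}
\begin{proof}
Let $G$ and $K$ be the matrices of $N_0\subseteq N_1$ and $P_0\subseteq P_1$, and let $s$ be the
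vector of traces of minimal projections of $N_0$. By the Markov property,
\[ \Lambda\Lambda^ts=[P:N]\,s, \qquad GG^ts=\nu s, \]
where $\nu=\|G\|^2=\tau(e_m)^{-1}>1$. By the first equation, some multiple $a$ of $s$ has
positive integer entries. By the second, $\nu$ is rational. It is also an algebraic integer, and
hence an integer.

At first we construct a shift of the two towers. The relations between the Jones projections
show that
\[ v_m=\nu^{m/2}e_1e_2\cdots e_{m+1}\in N_{m+2} \]
satisfies $v_m^*v_m=e_{m+1}$ and $v_mv_m^*=e_1$. The map $x\mapsto xe_{m+1}$ is an isomorphism of
$P_m$ onto $e_{m+1}P_{m+2}e_{m+1}$, and likewise for $N_m$. Thus $\sigma(x)=v_mxv_m^*$ is an
injective homomorphism on $P_m$, and
\begin{equation}\label{sigma}
\sigma(P_m)=e_1P_{m+2}e_1, \qquad \sigma(N_m)=e_1N_{m+2}e_1 .
\end{equation}
The definition does not depend on $m$. Indeed, $x\in P_m$ commutes with $e_{m+1}$ and $e_{m+2}$,
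so that
\[ v_{m+1}xv_{m+1}^*=\nu\,v_mx\,e_{m+1}e_{m+2}e_{m+1}v_m^*=v_mxv_m^* . \]
We extend $\sigma$ entrywise to matrices.

Now choose $r$ and a projection $p\in M_r\otimes N_0$ whose rank in the $i$-th block is $a_i$.
The blocks of $N_2$ are labelled by those of $N_0$ through $x\mapsto xe_1$, and the inclusion
$N_0\subseteq N_2$ has matrix $GG^t$. Hence in $M_r\otimes N_2$ the projection
$\sigma(p)=p(1\otimes e_1)$ has rank vector $a$, while $p$ has rank vector $GG^ta=\nu a$.
Consequently there are $T_1,\ldots,T_\nu\in M_r\otimes N_2$ with
\[ T_i^*T_j=\delta_{ij}\sigma(p), \qquad \sum_iT_iT_i^*=p . \]
Put $A_m=p(M_r\otimes N_{2m})p$ and $B_m=p(M_r\otimes P_{2m})p$. By \eqref{sigma},
\[ \sigma(B_m)=\sigma(p)(M_r\otimes P_{2m+2})\sigma(p), \]
and similarly for $A_m$. Therefore
\[ \Theta(x)=\big[\sigma^{-1}(T_i^*xT_j)\big]_{i,j} \]
defines an isomorphism of $\bigcup B_m$ onto $M_\nu\otimes\bigcup B_m$ which satisfies
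\eqref{Theta}. Since $p$ has full central support, the matrices of $\Theta|_{A_0}$ and
$\Theta|_{B_0}$ are $GG^t$ and $KK^t$. They are primitive by connectedness. By Remark
\ref{recognize}, the inclusion $p(M_r\otimes N)p\subseteq p(M_r\otimes P)p$ is the subfactor of
the pair $A_0\subseteq B_0$.

It follows that $N\subseteq P$ is stably isomorphic to the subfactor of a pair, and Theorem
\ref{main} applies. The last operation used in the proof of that theorem is (b), so the
resulting inclusion $\lambda_u(R)\subseteq R$ is isomorphic to its own tensor product with $R$.
This gives the asserted isomorphism.
\end{proof}

\section{Subfactors of finite depth}\label{finite}

Let $N\subseteq P$ be a finite depth inclusion of hyperfinite II$_1$ factors. Put
$X={}_NL^2(P)_P$ and $U=X\otimes\overline{X}$, where $\otimes$ stands for the relative tensor
product of bimodules. Let $\cC$ be the fusion category of $N$--$N$ bimodules generated by $U$.
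We write $d(\cdot)$ for the statistical dimension, so that $d(U)=[P:N]$.

We use Popa's classification of finite depth subfactors, \cite{P}, in the following form. The
inclusion $N\subseteq P$ is isomorphic to the weak closure of
\begin{equation}\label{model}
\bigcup_m\End(U^{\otimes m})\;\subseteq\;\bigcup_m\End(U^{\otimes m}\otimes X).
\end{equation}
Here the connecting maps are $x\mapsto1_U\otimes x$, the inclusion is $x\mapsto x\otimes1_X$, and
the trace is the normalized categorical trace. Moreover, $N\subseteq P$ is determined by its
standard invariant. In particular, it is isomorphic to $R\otimes N\subseteq R\otimes P$.

\begin{proposition}\label{regular}
If $[P:N]$ is an integer greater than $1$, then $N\subseteq P$ is stably isomorphic to the
subfactor of a local pair whose two matrices have rank one.
\end{proposition}
\begin{proof}
The matrix of tensoring with $U$ on the irreducible objects $Y$ of $\cC$ is symmetric and
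primitive. Its Perron--Frobenius eigenvector is $(d(Y))_Y$, with eigenvalue $[P:N]$. Since the
unit object has dimension $1$, all the numbers $d(Y)$ are rational. They are algebraic integers,
and hence integers. So we can form the object
\[ W=\bigoplus_Y Y^{\oplus 2d(Y)}, \]
where the factor $2$ only serves to make $\nu=d(W)$ greater than $1$.

Let $Z,Z'$ be irreducible, and either both in $\cC$ or both contained in bimodules
$U^{\otimes m}\otimes X$. By Frobenius reciprocity, the multiplicity of $Z'$ in $W\otimes Z$ is
\begin{equation}\label{rankone}
\sum_Y2d(Y)\dim\Hom(Y,Z'\otimes\overline{Z})=2d(Z)d(Z').
\end{equation}
In particular, $W\otimes W$ is a direct sum of $\nu$ copies of $W$. Choose isometries
$T_1,\ldots,T_\nu\in\Hom(W,W\otimes W)$ whose range projections add up to $1$. Put
\[ A_m=\End(W^{\otimes(m+1)}), \qquad B_m=\End(W^{\otimes(m+1)}\otimes X), \]
with connecting maps $x\mapsto1_W\otimes x$. For $x\in B_{m+1}$ let
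\[ \Theta(x)=\big[(1_W^{\otimes m}\otimes T_i^*\otimes1_X)\,x\,
   (1_W^{\otimes m}\otimes T_j\otimes1_X)\big]_{i,j}. \]
This formula is compatible with the connecting maps and satisfies \eqref{Theta}. By
\eqref{rankone}, the matrices of $\Theta|_{A_0}$ and $\Theta|_{B_0}$ have positive entries and
rank one. Remark \ref{recognize} gives a pair $A=A_0\subseteq B=B_0$. The trace-preserving
expectation of $B_m$ onto $A_m$ is the normalized partial trace over $X$, which commutes with the
connecting maps. Hence the pair is local.

It remains to compare $R(A)\subseteq R(B)$ with \eqref{model}. By the Perron--Frobenius theorem,
the multiplicity of $Y$ in $U^{\otimes m}$ is
\[ d(U)^m\big(2d(Y)/\nu+o(1)\big) \qquad (m\to\infty). \]
Therefore we can choose integers $m_j\geq1$ and $c_j\geq2$, and isometric intertwiners $V_j$ from
$W_j=\cc^{c_j}\otimes W$ into $U^{\otimes m_j}$, such that
\[ \sum_{j=1}^\infty\big(1-c_j\nu\,d(U)^{-m_j}\big)<1 . \]
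In the model \eqref{model}, consider the projections
\[ q_j=V_jV_j^*\otimes1\in\End(U^{\otimes m_j}\otimes\cdots\otimes U^{\otimes m_1})\subseteq N. \]
They commute with each other, and $\tau(q_j)=c_j\nu\,d(U)^{-m_j}$. So their infimum $q\in N$ is
non-zero.

Write $\widetilde V_j=V_j\otimes\cdots\otimes V_1\otimes1_X$ and
$Q_j=\End(U^{\otimes m_j}\otimes\cdots\otimes U^{\otimes m_1}\otimes X)$. For $i>j$, the
projection $q_i$ commutes with $Q_j$. Hence
\[ x\longmapsto q\,\widetilde V_j\,x\,\widetilde V_j^* \]
is a homomorphism of $\End(W_j\otimes\cdots\otimes W_1\otimes X)$ onto $qQ_jq$. These
homomorphisms are compatible with the maps $x\mapsto1_{W_{j+1}}\otimes x$. Their domains are the
algebras $M_{c_j}\otimes\cdots\otimes M_{c_1}\otimes B_{j-1}$, whose union has a unique tracial
state and weak closure $R\otimes R(B)$. The union of their ranges is weakly dense in $qPq$. We
obtain an isomorphism $R\otimes R(B)\cong qPq$. The same argument with $X$ omitted shows that it
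carries $R\otimes R(A)$ onto $qNq$.
\end{proof}

For the converse we need the following theorem of Izumi, \cite[Corollary 3.4]{I3}. Let
$\mathfrak{A}\subseteq\mathfrak{B}$ be a unital inclusion of simple $C^*$-algebras. Let
$E:\mathfrak{B}\to\mathfrak{A}$ be a conditional expectation such that $E(x)\geq cx$ for some
$c>0$ and all $x\geq0$. Then $E$ has a finite quasi-basis, that is, there are
$y_1,\ldots,y_r\in\mathfrak{B}$ with $x=\sum_iy_iE(y_i^*x)$ for all $x\in\mathfrak{B}$.

\begin{theorem}\label{depth}
Let $N\subseteq P$ be a finite depth inclusion of hyperfinite II$_1$ factors. Then the following
conditions are equivalent.
\begin{description}
\item[{\rm (i)}] The index $[P:N]$ is an integer.
\item[{\rm (ii)}] There are $n\geq2$ and $u\in\U(\F_n^2)$ such that $N\subseteq P$ is isomorphic
to $\lambda_u(R)\subseteq R$ and $E_u(\F_n^\infty)=\lambda_u(\F_n^\infty)$.
\item[{\rm (iii)}] There is a localized endomorphism $\lambda_u$ of some $\cO_n$ such that
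$N\subseteq P$ is isomorphic to $\lambda_u(R)\subseteq R$ and $E_u(\F_n)=\lambda_u(\F_n)$.
\end{description}
\end{theorem}
\begin{proof}
(i)$\Rightarrow$(ii). If the index is $1$, take $u=1$. Otherwise, Proposition \ref{regular} and
Theorem \ref{main} give $u\in\U(\F_n^2)$ such that $E_u(\F_n^\infty)=\lambda_u(\F_n^\infty)$ and
$\lambda_u(R)\subseteq R$ is stably isomorphic to $N\subseteq P$. The two inclusions have the same
standard invariant, so they are isomorphic by Popa's theorem.

(ii)$\Rightarrow$(iii). This follows from norm continuity of $E_u$.

(iii)$\Rightarrow$(i). This is the familiar $K$-theoretic obstruction, cf.\ \cite{I3}. By the
Pimsner--Popa inequality \cite{PP}, we have $E_u(x)\geq[P:N]^{-1}x$ for $x\geq0$. By Izumi's
theorem, the restriction of $E_u$ to $\F_n$ has a quasi-basis $y_1,\ldots,y_r$. By normality it
is also a quasi-basis for $E_u$ on $R$, and so $\sum_iy_iy_i^*=[P:N]1$. The matrix
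$[E_u(y_i^*y_j)]_{i,j}$ is a projection in $M_r\otimes\lambda_u(\F_n)$. Since $\lambda_u(\F_n)$
is a UHF-algebra of type $n^\infty$, we get
\[ [P:N]=\sum_i\tau\big(E_u(y_i^*y_i)\big)\in\Z[1/n]. \]
The index of a finite depth subfactor is an eigenvalue of an integer matrix. Being rational, it
is an integer.
\end{proof}

\section{Examples}\label{examples}

\begin{example}
Among the subfactors of $R$ with index less than $4$, conditions (ii) and (iii) of Theorem
\ref{depth} hold exactly for those of index $1$, $2$ and $3$. They hold for every finite depth
subfactor of index $4$ or $5$. They fail for the Haagerup subfactor, whose index is
$(5+\sqrt{13})/2$.
\end{example}

\begin{example}
Let $\mathcal{D}$ be a unitary fusion category, and let $X$ be an object of $\mathcal{D}$ such
that $d(X)^2$ is an integer. Formula \eqref{model} defines a finite depth subfactor of index
$d(X)^2$, and Theorem \ref{depth} realizes it by a unitary in $M_n\otimes M_n$. No fibre functor
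on $\mathcal{D}$ is needed, and $d(X)$ itself may be irrational. If $\mathcal{D}$ is the
representation category of a finite-dimensional Kac algebra, one may also apply the theorem to
the associated depth two inclusion, which is the subfactor treated in \cite{Cun3,L}.
\end{example}

\begin{example}
Bisch and C\'aceres, \cite{BC}, used symmetric commuting squares to construct hyperfinite
subfactors with Temperley--Lieb--Jones standard invariant at several indices, one of which is
$5$. By Theorem \ref{square}, there is a localized endomorphism $\lambda_u$ such that
$\lambda_u(R)\subseteq R$ is irreducible, has index $5$, and has principal graph $A_\infty$. This
subfactor has infinite depth and its standard invariant is not amenable.
\end{example}

\begin{remark}
In Theorem \ref{square} we make no claim about $E_u(\F_n)$. When the matrices of a pair have rank
greater than one, Lemma \ref{absorb} gives convergence only in the trace norm. For the same
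reason, the proof of (iii)$\Rightarrow$(i) does not extend to arbitrary localized endomorphisms.
By Theorem \ref{main}, the question left open in the introduction is equivalent to the following
one: can the subfactor of a pair $A\subseteq B$ have irrational index?
\end{remark}

\begin{thebibliography}{99}

\bibitem{A} P. T. Akemann,
{\it On a class of endomorphisms of the hyperfinite II$_1$ factor},
Ph.D. thesis, University of California, Berkeley, 1997.

\bibitem{BC} D. Bisch and J. C\'aceres,
{\it New hyperfinite subfactors with infinite depth},
preprint, 2025.

\bibitem{CF} R. Conti and F. Fidaleo,
{\it Braided endomorphisms of Cuntz algebras},
Math. Scand. {\bf 87} (2000), 93--114.

\bibitem{CL} R. Conti and G. Lechner,
{\it Yang--Baxter endomorphisms},
J. London Math. Soc. (2) {\bf 103} (2021), 633--671.

\bibitem{CP} R. Conti and C. Pinzari,
{\it Remarks on the index of endomorphisms of Cuntz algebras},
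J. Funct. Anal. {\bf 142} (1996), 369--405.

\bibitem{Cun1} J. Cuntz,
{\it Simple $C^*$-algebras generated by isometries},
Commun. Math. Phys. {\bf 57} (1977), 173--185.

\bibitem{Cun2} J. Cuntz,
{\it Automorphisms of certain simple $C^*$-algebras},
in Quantum fields-algebras-processes, ed. L. Streit, Springer, 1980.

\bibitem{Cun3} J. Cuntz,
{\it Regular actions of Hopf algebras on the $C^*$-algebra generated by a Hilbert space},
in Operator algebras, mathematical physics and low dimensional topology,
Res. Notes in Math. {\bf 5} (1993), 87--100.

\bibitem{EJ} D. E. Evans and C. Jones,
{\it An operator algebraic approach to fusion category symmetry on the lattice},
arXiv:2507.05185.

\bibitem{GKL} R. Gohm, B. K\"ummerer and T. Lang,
{\it Non-commutative symbolic coding},
Ergodic Theory Dynam. Systems {\bf 26} (2006), 1521--1548.

\bibitem{HY} T. Hayashi and S. Yamagami,
{\it Amenable tensor categories and their realizations as AFD bimodules},
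J. Funct. Anal. {\bf 172} (2000), 19--75.

\bibitem{I1} M. Izumi,
{\it Subalgebras of infinite $C^*$-algebras with finite Watatani indices. I. Cuntz algebras},
Commun. Math. Phys. {\bf 155} (1993), 157--182.

\bibitem{I2} M. Izumi,
{\it Subalgebras of infinite $C^*$-algebras with finite Watatani indices. II.
Cuntz--Krieger algebras},
Duke Math. J. {\bf 91} (1998), 409--461.

\bibitem{I3} M. Izumi,
{\it Inclusions of simple $C^*$-algebras},
J. Reine Angew. Math. {\bf 547} (2002), 97--138.

\bibitem{J} V. F. R. Jones,
{\it On a family of almost commuting endomorphisms},
J. Funct. Anal. {\bf 122} (1994), 84--90.

\bibitem{JS} V. F. R. Jones and V. S. Sunder,
Introduction to subfactors,
London Math. Soc. Lecture Note Ser. 234, Cambridge Univ. Press, 1997.

\bibitem{KM} B. K\"ummerer and H. Maassen,
{\it A scattering theory for Markov chains},
Infin. Dimens. Anal. Quantum Probab. Relat. Top. {\bf 3} (2000), 161--176.

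\bibitem{L} R. Longo,
{\it A duality for Hopf algebras and for subfactors. I},
Commun. Math. Phys. {\bf 159} (1994), 133--150.

\bibitem{PP} M. Pimsner and S. Popa,
{\it Entropy and index for subfactors},
Ann. Sci. \'Ecole Norm. Sup. (4) {\bf 19} (1986), 57--106.

\bibitem{P} S. Popa,
{\it Classification of subfactors: the reduction to commuting squares},
Invent. Math. {\bf 101} (1990), 19--43.

\bibitem{WIS} R. Wen, K. Inamura and S. Sch\"afer-Nameki,
{\it Non-invertible symmetries on tensor-product Hilbert spaces and quantum cellular automata},
preprint, 2026.

\end{thebibliography}

\end{document}
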